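\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cont}[1]{\stackrel{#1}{\frown}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\title{Poisson limits of free Poisson multiple integrals:\\ a necessary and sufficient condition and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourguin proved a fourth moment criterion for tamed sequences in a free Poisson chaos to converge, in the sense of moments, to a free Poisson law. We give a necessary and sufficient condition for weak convergence which applies to all square-integrable kernels, with no tameness and no moment beyond the variance. We show that weak convergence forces the densities to converge, and that it implies convergence in total variation when the rate $\lambda$ is at least one. We also prove a fourth moment bound in the quadratic Wasserstein distance whose constant does not depend on the order of the chaos. Its optimal exponent is $1/2$ for $\lambda\ge1$ and $1/4$ for $\lambda<1$.
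\end{abstract}

\section{Introduction and background}

\subsection{Overview}
Let $\hat N$ be a centered free Poisson measure on $\R_+$ with Lebesgue control, and let $(\mathscr A,\varphi)$ be the tracial von Neumann algebra it generates. For $f\in L^2(\R_+^q)$, write $I_q(f)\in L^2(\mathscr A,\varphi)$ for the multiple integral of $f$ with respect to $\hat N$. It is self-adjoint exactly when $f$ is \emph{mirror symmetric}, that is, equal to $f^*(t_1,\dots,t_q)=\overline{f(t_q,\dots,t_1)}$. Let $Z(\lambda)$ be a centered free Poisson variable with rate $\lambda>0$, and set
\[
\Delta(F)=\varphi(F^4)-2\varphi(F^3)+\varphi(F^2)-2\varphi(F^2)^2 ,
\]
so that $\Delta(Z(\lambda))=0$.

The fourth moment theorem of Nualart and Peccati \cite{NuP} was carried over to the Wigner chaos by Kemp, Nourdin, Peccati and Speicher \cite{KNPS}, and to free Poisson limits on that chaos by Nourdin and Peccati \cite{NoP}. On the free Poisson chaos, Bourguin and Peccati \cite{BP} treated semicircular limits of \emph{tamed} sequences. These consist of bounded kernels $f_n$ with bounded support such that the integrals obtained by identifying variables in the tensor powers of $|f_n|$ stay bounded. In particular, all moments stay bounded. Our starting point is the following result.

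\begin{theorem}[Bourguin {\cite[Theorem 1.5]{B}}]\label{old}
Fix $q\ge1$ and let $\{f_n\}$ be a tamed sequence of mirror symmetric kernels of order $q$ with $\|f_n\|^2=\lambda$. All moments of $I_q(f_n)$ converge to those of $Z(\lambda)$ if and only if $\Delta(I_q(f_n))\to0$.
\end{theorem}

Gao and Fang \cite{GF} obtained multidimensional versions, again for convergence of moments and bounded kernels. These results give no rate. Nor do they say when the laws converge weakly, a distinction already made in \cite[Remark 4.1]{BP}. Rates are known for semicircular limits on the Wigner chaos: after the work of Bourguin and Campese \cite{BC}, C\'ebron \cite{C} bounded the quadratic Wasserstein distance by $q^{3/4}(\varphi(F^4)-2)^{1/4}$, and Chen and Li \cite{CL} considered sums of two chaoses.

To state our criterion we view a kernel as an operator in several ways. Let $\check s$ denote the vector $s$ read backwards. The \emph{cuts} $f^{[j]}$, $0\le j\le 2q$, of $f\in L^2(\R_+^q)$ are defined as follows.
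\begin{itemize}
\item $f^{[2r]}$ is the Hilbert--Schmidt operator with kernel $f(x,\check s)$, where $x\in\R_+^{q-r}$ and $s\in\R_+^r$.
\item $f^{[2r-1]}$ is the direct integral, over $t\in\R_+$, of the Hilbert--Schmidt operators with kernels $f(x,t,\check s)$, where $x\in\R_+^{q-r}$ and $s\in\R_+^{r-1}$.
\end{itemize}
Let $\tau$ stand for $\operatorname{Tr}$ on even cuts and for $\int\operatorname{Tr}\,dt$ on odd cuts. If $f$ is mirror symmetric, the middle cut $f^{[q]}$ is self-adjoint, and we put
\[
\LL(f)=\tau\Big(\dist\big(f^{[q]},\{0,1\}\big)^2\Big)+\sum_{0<j<2q,\ j\ne q}\tau\Big(\min\big\{|f^{[j]}|^2,|f^{[j]}|^4\big\}\Big),
\]
using functional calculus. This quantity is always finite. For $q=1$ it equals $\int\dist(f(t),\{0,1\})^2\,dt$. Our main result is the following.

\begin{theorem}\label{main}
Fix $q\ge1$ and $\lambda>0$. Let $f_n\in L^2(\R_+^q)$ be arbitrary mirror symmetric kernels with $\|f_n\|^2=\lambda$. The following are equivalent as $n\to\infty$:
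\begin{enumerate}
\item[(i)] the law of $I_q(f_n)$ converges weakly to that of $Z(\lambda)$;
\item[(ii)] $\LL(f_n)\to0$;
\item[(iii)] there are mirror symmetric $h_n\in L^2(\R_+^q)$ with $\|h_n\|^2=\lambda$ and $\sup_n\|I_q(h_n)\|_\infty<\infty$ such that $\|f_n-h_n\|\to0$ and $\Delta(I_q(h_n))\to0$;
\item[(iv)] on each compact subinterval of $(1-2\sqrt\lambda,1+2\sqrt\lambda)$, the law of $I_q(f_n)$ is absolutely continuous for large $n$, and its density converges in $L^\infty$ to that of $Z(\lambda)$.
\end{enumerate}
If $\lambda\ge1$, they are also equivalent to convergence in total variation.
\end{theorem}

Thus the fourth moment condition is necessary for weak convergence, once the kernels are corrected by a term negligible in $L^2$. For $q=1$ the variables are freely infinitely divisible, and the theorem falls within known results on convergence \cite{BT} and superconvergence \cite{BWZ} of such laws.

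The equivalence of (i) and (ii) has a quantitative form. We write $W_p(F,H)$ for the $p$-Wasserstein distance between the laws of $F$ and $H$.

\begin{theorem}\label{two}
There are $c,C>0$, depending only on $q$ and $\lambda$, such that every mirror symmetric $f\in L^2(\R_+^q)$ with $\|f\|^2=\lambda$ satisfies
\[
c\,\LL(f)\le W_1\big(I_q(f),Z(\lambda)\big)\le C\,\LL(f)^{1/2}.
\]
\end{theorem}

When the fourth moment is finite, the dependence on the order disappears.

\begin{theorem}\label{rate}
There is an absolute constant $C$ with the following property. Let $q\ge1$, let $f\in L^2(\R_+^q)$ be mirror symmetric with $\|f\|^2=\lambda>0$, and assume that $F=I_q(f)$ has a finite fourth moment. Then $\Delta=\Delta(F)\ge0$ and
\[
W_1(F,Z(\lambda))\le C\Big(\frac\Delta\lambda\Big)^{1/2},\qquad
W_2(F,Z(\lambda))\le\begin{cases}C(\Delta/\lambda)^{1/2}&\text{if }\lambda\ge1,\\ C(\Delta/\lambda)^{1/4}&\text{if }\lambda<1.\end{cases}
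\]
For no value of $\lambda$ can the exponent in the bound on $W_2$ be increased.
\end{theorem}

\begin{corollary}\label{cor}
Let $\lambda>0$.
\begin{enumerate}
\item[(1)] Let $F_n=I_{q_n}(f_n)$ be self-adjoint, of arbitrary orders $q_n\ge1$, with variance $\lambda$ and finite fourth moment. Then $\Delta(F_n)\to0$ if and only if $F_n$ converges weakly to $Z(\lambda)$ and $\{F_n^4\}$ is uniformly integrable.
\item[(2)] A sequence satisfying the conditions of Theorem \ref{main} exists if and only if $q$ is odd or $\lambda$ is an integer.
\end{enumerate}
\end{corollary}

Since a tamed sequence has bounded moments, point (1) contains Theorem \ref{old}.

\begin{remark}\label{sharp}
The examples of Section \ref{examples} also show the following.
\begin{enumerate}
\item[(a)] Without tameness, $\Delta\to0$ does not imply convergence of all moments, and weak convergence does not imply $\Delta\to0$.
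\item[(b)] The exponent $1$ in Theorem \ref{two} is optimal. For $\lambda<1$, so is the exponent $1/2$ in both upper bounds on $W_1$, and convergence in total variation can fail.
\item[(c)] Condition (ii) is no longer necessary if the order is unbounded.
\end{enumerate}
We do not determine the best exponent in the upper bounds on $W_1$ when $\lambda\ge1$, and we obtain no rate in total variation.
\end{remark}

\subsection{Plan}
Section \ref{prelim} collects the facts we need about laws and about the action of multiple integrals on the Fock space. Section \ref{proofs} proves Theorems \ref{rate}, \ref{two} and \ref{main}, in this order, then the corollary and the optimality claims. The lemmas used there are proved independently in Section \ref{aux}.

\section{Preliminaries}\label{prelim}

\subsection{Laws and distances}
Inner products are linear in the first variable, and $\|F\|_p$ is the norm of $L^p(\mathscr A,\varphi)$. We use the standard inequality $W_p(F,H)\le\|F-H\|_p$ for self-adjoint $F,H$ and $p=1,2$. If $\varphi(F^2)=\lambda$, then
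\begin{equation}\label{w21}
W_2(F,Z(\lambda))^2\le 2\,(1+2\sqrt\lambda)\,W_1(F,Z(\lambda)).
\end{equation}
Indeed, $\|Z(\lambda)\|_\infty\le1+2\sqrt\lambda$, and any coupling $(U,Y)$ of the two laws satisfies $\mathbb E(U-Y)^2=2\mathbb E[Y(Y-U)]$.

Throughout, $m=\lambda^{-1/2}$ and $\nu$ is the law of $mZ(\lambda)$. For a probability measure $\sigma$, let $G_\sigma(z)=\int(z-y)^{-1}\sigma(dy)$, and put $G=G_\nu$. For $\Im z>0$, let $w=w(z)$ solve $w+1/w=z-m$ with $|w|<1$; then $\Im w<0$. The $R$-transform of $\nu$ is $u/(1-mu)$, which gives
\[
G(z)=\frac1{z-w}=\frac{w}{1+mw}.
\]
The measure $\nu$ consists of an atom of mass $(1-\lambda)_+$ at $-1/m$ and of the density
\[
\rho(x)=\frac{\sqrt{4-(x-m)^2}}{2\pi(1+mx)},\qquad x\in\II=(m-2,m+2).
\]
Let $J$ act on $\ell^2$ by $Je_0=e_1$ and $Je_k=e_{k+1}+me_k+e_{k-1}$ for $k\ge1$. One checks that
\[
\psi(z):=(z-J)^{-1}e_0=G(z)\sum_{k\ge0}w^ke_k .
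\]
Hence $\nu$ is the spectral measure of $J$ at the cyclic vector $e_0$.

\subsection{The free Poisson algebra}
The multiple integrals identify $L^2(\mathscr A,\varphi)$ with the full Fock space $\F=\bigoplus_{k\ge0}L^2(\R_+^k)$, the unit corresponding to the vacuum $\Omega$ \cite{BP}. The algebra $\mathscr A$ acts on $\F$ by left multiplication. We denote by $P_q$ the orthogonal projection onto order $q$, and by $\F_{<q}$ the sum of the orders less than $q$.

Let $f$ have order $q$ and $g$ have order $p$. For $0\le j\le2\min(p,q)$, let $f\diamond_jg$ be the arc contraction if $j=2r$ and the star contraction if $j=2r-1$:
\[
f\diamond_{2r}g\,(x,y)=\int_{\R_+^r} f(x,\check s)g(s,y)\,ds,\qquad
f\diamond_{2r-1}g\,(x,t,y)=\int_{\R_+^{r-1}} f(x,t,\check s)g(s,t,y)\,ds .
\]
The map $g\mapsto f\diamond_jg$ is $f^{[j]}$ applied to the first $\lceil j/2\rceil$ variables of $g$.

Write $\|f^{[j]}\|_a$ for the Schatten norms relative to $\tau$. Then $\|f^{[j]}\|_2=\|f\|$ and $(f^*)^{[j]}=(f^{[2q-j]})^*$. Up to reversing $y$, the function $f\diamond_jg$ is the kernel of the product $f^{[j]}((g^*)^{[j]})^*$. By H\"older's inequality,
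\begin{equation}\label{holder}
\|f\diamond_jg\|\le\|f^{[j]}\|_a\,\|(g^*)^{[j]}\|_b,\qquad 1/a+1/b=1/2 .
\end{equation}
Set $\tn f=\max_{0\le j\le2q}\|f^{[j]}\|_\infty$. The integrals of step kernels span a weakly dense $*$-subalgebra of $\mathscr A$, on which the product formula of \cite{BP} reads
\begin{equation}\label{prod}
I_q(f)I_p(g)=\sum_{j=0}^{2\min(p,q)}I_{p+q-j}(f\diamond_jg).
\end{equation}
By \eqref{holder}, this extends to all $f\in L^2$ when $g$ is a step kernel. If $\tn f<\infty$, it shows that left multiplication by $I_q(f)$ is bounded. So in that case $I_q(f)\in\mathscr A$, formula \eqref{prod} holds for all $g\in L^2$, and
\begin{equation}\label{haag}
\|I_q(f)\|_\infty\le(2q+1)\tn f .
\end{equation}
See Yang \cite{Y} for Haagerup type inequalities of this kind. Finally, $X=I_q(f)$ acts only on the first $q$ variables:
\begin{equation}\label{local}
X(\xi\otimes\zeta)=(X\xi)\otimes\zeta\qquad\text{for $\xi$ of order at least $q$ and any $\zeta\in\F$.}
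\end{equation}

\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{rate}}
Let $\chi_b(x)=\max(-b,\min(x,b))$. By Lemma \ref{proj}, the bounded variables $P_q\chi_b(F)$ converge to $F$ in $L^4$ as $b\to\infty$. After rescaling them, we may assume that $F$ is bounded, and then $\tn f<\infty$ by the same lemma. Put $h=mf$ and $X=I_q(h)$, and let $\mu$ be the law of $X$. Optimality is proved in Section \ref{examples}.

\medskip\noindent\emph{Step 1: comparison with $J$.}
By \eqref{prod},
\[
Xh=h\otimes h+mh+\Omega+g,
\]
where $g$ has components of orders $1,\dots,2q-1$ only. Therefore
\[
\eps^2:=\|g\|^2=\|X^2-mX-1\|_2^2-1=\Delta/\lambda^2 .
\]
Define an isometry $V:\ell^2\to\F$ by $Ve_k=h^{\otimes k}$, and let $E=XV-VJ$. By \eqref{local}, $Ee_0=0$ and $Ee_k=g\otimes h^{\otimes(k-1)}$ for $k\ge1$. The orders occurring in $Ee_k$ lie strictly between $(k-1)q$ and $(k+1)q$, so $Ee_k\perp Ee_l$ when $|k-l|\ge2$. Thus
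\[
\|E\|\le\sqrt2\,\eps,\qquad V^*Ee_k=\beta e_k\quad(k\ge1),
\]
where $\beta=\langle g,h\rangle=\varphi(X^3)-m$ is real and $|\beta|\le\eps$. If $\eps=0$ then $\mu=\nu$, so assume $\eps>0$.

We have $(z-X)^{-1}\Omega=V\psi(z)+(z-X)^{-1}E\psi(z)$. Using this identity at $z$ and at $\bar z$ gives
\[
G_\mu(z)-G(z)=\langle E\psi(z),V\psi(\bar z)\rangle+\langle(z-X)^{-1}E\psi(z),E\psi(\bar z)\rangle .
\]
Since $w'=-w^2/(1-w^2)$, the first term equals $\beta G^2w^2/(1-w^2)=-\beta\Theta'(z)$, where
\[
\Theta(z)=\int_0^{w(z)}\frac{v^2\,dv}{(1+mv)^2}.
\]
For $z=x+i\eta$, put $p(z)=-\Im G(z)=\eta\|\psi(z)\|^2$. We obtain
\begin{equation}\label{res}
|G_\mu(z)-G(z)+\beta\Theta'(z)|\le\frac{2\eps^2p(z)}{\eta^2},\qquad|\Theta'(z)|\le\frac{p(z)}\eta .
\end{equation}

\medskip\noindent\emph{Step 2: distribution functions.}
We use a form of Pleijel's smoothing inequality \cite{Pl}. For all real $t$,
\[
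\Big|\one_{\{t>0\}}-\frac12-\frac{\arctan t}\pi-\frac t{\pi(1+t^2)}\Big|\le\frac1{1+t^2}.
\]
Indeed, with $\theta=\operatorname{arccot}|t|$, the left side is $\frac2\pi\int_0^\theta\sin^2\le\sin^2\theta$. Take $t=(y-x)/\eta$ and integrate against a compactly supported probability measure $\sigma(dy)$. With $\Lambda_\sigma(z)=\int\log(z-y)\,\sigma(dy)$, this gives
\[
\Big|\sigma((x,\infty))-\frac1\pi\Im\Lambda_\sigma(z)+\frac\eta\pi\Re G_\sigma(z)\Big|\le\eta\,|\Im G_\sigma(z)| .
\]
Apply this to $\mu$ and $\nu$ at $z=x+i\eps$, where $|G_\mu-G|\le3p$ by \eqref{res}. To estimate $\Lambda_\mu-\Lambda_\nu$, integrate \eqref{res} from $z$ to $x+i\infty$, where both $\Lambda_\mu-\Lambda_\nu$ and $\Theta$ vanish. The function $D(x)=|\mu((x,\infty))-\nu((x,\infty))|$ then satisfies
\begin{equation}\label{cdf}
D(x)\le\frac\eps\pi|\Im\Theta(x+i\eps)|+6\eps\,p(x+i\eps)+\frac{2\eps^2}\pi\int_\eps^\infty p(x+is)\frac{ds}{s^2}.
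\end{equation}

\medskip\noindent\emph{Step 3: $\lambda<1$.}
Here $m>1$. With $U=1+mw$,
\[
m^3\Theta=(U-1)-2\log U+(1-1/U).
\]
Each of $U-1$, $\log U$ and $1-1/U$ has negative imaginary part and is asymptotic to $m/z$ at infinity. Each is therefore the Cauchy transform of a positive measure of mass $m$, and $\int|\Im\Theta(x+i\eps)|\,dx\le4\pi/m^2\le4\pi$. Also $\int p(x+is)\,dx=\pi$. So \eqref{cdf} yields $W_1(\mu,\nu)=\int D\le25\eps$. Multiplying by $\sqrt\lambda$ gives the bound on $W_1$, and \eqref{w21} gives the bound on $W_2$.

\medskip\noindent\emph{Step 4: $\lambda\ge1$.}
Here $m\le1$, and it suffices to prove $W_2(\mu,\nu)\le C\eps$. The identities
\[
|1+mw|^2-|m+w|^2=(1-m^2)(1-|w|^2),\qquad(1+mw)(m+w)=w(1+mz)
\]
show that $|G(x+is)|^2\le1/(1+mx)$ for $x\in\II$ and $s>0$. For $0\le t\le1$ we have $|1+tmw|\ge\max(1-t,|1+mw|/2)$, whence $|\Theta|\le4|G|$. By \eqref{cdf},
\[
D(x)\le8\eps(1+mx)^{-1/2},\qquad x\in\II .
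\]
Let $\bar\mu$ be the image of $\mu$ under the nearest point map onto $\overline\II$. Peyre's inequality $W_2(\nu,\bar\mu)\le2\|\bar\mu-\nu\|_{\dot H^{-1}(\nu)}$ \cite{Pe} gives
\[
W_2(\nu,\bar\mu)^2\le4\int_\II\frac{D^2}\rho\le256\,\eps^2\int_\II\frac{2\pi\,dx}{\sqrt{4-(x-m)^2}}=512\,\pi^2\eps^2 .
\]

It remains to bound $W_2(\mu,\bar\mu)^2\le\|(X-m-2)_+\Omega\|^2+\|(m-2-X)_+\Omega\|^2$. The two terms are handled in the same way, so we treat the first. Let $Q=\one_{(m+2,\infty)}(X)$, $A=(X-m-2)_+$ and $B=m+2-J\ge0$. Then $QE=AQV+QVB$, so
\[
\frac d{dt}\,e^{-tA}QVBe^{-tB}e_0=-e^{-tA}QEBe^{-tB}e_0 .
\]
Since $Ee_0=0$, it follows that
\[
\|A\Omega\|=\|QVBe_0\|\le\|E\|\int_0^\infty\|Be^{-tB}e_0\|\,dt .
\]
With $s=x-m+2\in(0,4)$ we have $1+mx=(1-m)^2+ms\ge s/4$. Hence $\rho(x)\le8/(\pi\sqrt{s(4-s)})$, a bound symmetric in the two endpoints. It gives $\|Be^{-tB}e_0\|^2\le C\min(1,t^{-5/2})$ with $C$ absolute. The integral above is thus bounded by an absolute constant, and the proof is complete.\qed

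\subsection{Proof of Theorem \ref{two}}
Write $F=I_q(f)$, $Z=Z(\lambda)$ and $W=W_1(F,Z)$. In this proof, $C$ depends only on $q$ and $\lambda$.

\medskip\noindent\emph{Step 1: the lower bound.}
Let $b=1+2\sqrt\lambda$ and $Y=F-\chi_b(F)$. The law of $Z$ is carried by $[-b,b]$, so $\|Y\|_1\le W$ and, by \eqref{w21}, $\|Y\|_2^2\le W_2(F,Z)^2\le CW$. Define the mirror symmetric kernel $h$ by
\[
H=I_q(h)=P_q\chi_b(F)=F-P_qY .
\]
Lemma \ref{proj} gives
\[
\|H\|_\infty\le C,\qquad\|F-H\|_1\le CW,\qquad\|f-h\|^2\le CW .
\]
Thus $W_1(H,Z)\le CW$. Both $H$ and $Z$ are bounded by $C$, so their first four moments differ by at most $CW$, and $\Delta(H)\le CW$. By Lemma \ref{four}, $\LL(h)\le CW$. Lemma \ref{trunc}(a) now gives $\LL(f)\le CW$.

\medskip\noindent\emph{Step 2: the upper bound.}
Since $W\le2\sqrt\lambda$, we may assume $2q\LL(f)\le\lambda/4$. Take the kernel provided by Lemma \ref{trunc}(b), whose norm is at least $\sqrt\lambda/2$, and rescale it to a kernel $h$ of norm $\sqrt\lambda$. Then $\|h^{[j]}\|_\infty\le2$ for $0<j<2q$. By Lemmas \ref{four} and \ref{trunc}(a),
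\begin{equation}\label{goodh}
\tn h\le C,\qquad\|f-h\|^2\le8q\LL(f),\qquad\Delta(I_q(h))\le9\LL(h)\le C\LL(f).
\end{equation}
Theorem \ref{rate} gives $W\le\|f-h\|+W_1(I_q(h),Z)\le C\LL(f)^{1/2}$.\qed

\subsection{Proof of Theorem \ref{main}}
The variances being bounded, (i) is equivalent to convergence in $W_1$, hence to (ii) by Theorem \ref{two}. Condition (ii) implies (iii) by \eqref{goodh} and \eqref{haag}, and (iii) implies (i) by Theorem \ref{rate}.

Assume (iv). A weak limit point of the laws has mean zero and second moment at most $\lambda$, and it dominates the absolutely continuous part of the law of $Z(\lambda)$. If $\lambda\ge1$, that part has mass one; so (i) holds, and the convergence is in total variation. If $\lambda<1$, what remains of the limit point has the same mass and mean as the atom of $Z(\lambda)$, and no larger second moment. It is therefore equal to that atom, and (i) holds.

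It remains to deduce (iv) from (iii). We drop the index $n$ and write $f=mf_n$, $h=mh_n$ and $X=I_q(f)$, with law $\mu$. All asymptotic notation refers to $n\to\infty$. We shall prove the following.

\medskip\noindent\emph{Claim.} Let $z=z_n\to x\in\II$, with $\eta=\Im z>0$. Let $w$ now denote the number with $|w|=1$, $\Im w<0$ and $w+\bar w=x-m$. Then $G_\mu(z)\to1/(x-w)$.

\medskip
The limit is the boundary value of $G$ at $x$. Together with (i) and a subsequence argument, the claim shows that $G_\mu\to G$ uniformly on $K+i(0,1]$ for every compact $K\subset\II$. Stieltjes inversion then gives (iv).

Changing $f$ by $o(\eta^2)$ in $L^2$ changes $G_\mu(z)$ by $o(1)$. So we may assume that $f$ is a mirror symmetric step kernel of norm one, and $X$ is then bounded for each $n$. Let $L\xi=h\otimes\xi$ and $R\xi=\xi\otimes h$, and let $g$, $\Gamma$ and $M$ be as in Lemma \ref{struct}. Put
\[
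u=(z-X)^{-1}\Omega,\qquad S=\max_{l\ge0}\|u_l\|>0,
\]
where $u_l$ is the component of order $l$. We split $u$ into an outgoing and an incoming wave, and use positivity to show that the incoming one is negligible.

\medskip\noindent\emph{Step 1: the two waves.}
By \eqref{local} and Lemma \ref{struct}(a), $XL=L^2+mL+1+L_g$, where $L_g\xi=g\otimes\xi$. Since $L^*(z-X)u=0$,
\[
(L^*-w)(L^*-\bar w)u=(z-x)L^*u-L_g^*u .
\]
Each component of the right side has norm at most $\delta S$, where $\delta=|z-x|+(2q+1)\|g\|\to0$. Write $u=u^++u^-$ with
\[
u^+=\frac{L^*u-\bar wu}{w-\bar w},\qquad u^-=\frac{wu-L^*u}{w-\bar w}.
\]
Uniformly in $l$, we have $\|u_l^\pm\|=O(S)$ and $L^*u^\pm_{l+q}=w^{\pm1}u_l^\pm+O(\delta S)$. As $L$ is an isometry,
\begin{equation}\label{mono}
d_l^\pm:=\|u^\pm_{l+q}-w^{\pm1}Lu_l^\pm\|^2=\|u^\pm_{l+q}\|^2-\|u^\pm_l\|^2+O(\delta S^2).
\end{equation}

Let $l_0=l_0(n)$ be any sequence of orders, and choose integers $\kappa\to\infty$ with $\kappa^2\delta\to0$. By telescoping, the sum of $d_l^++d_l^-$ over $l_0\le l<l_0+q\kappa^2$ is $O(S^2)$. Split this range into $\kappa$ windows of length $q\kappa$. On one of them the sum is $O(S^2/\kappa)$. From now on, $l\in l_0+q\mathbb N$ denotes the left end of that window. Using \eqref{mono} once more, we get
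\begin{equation}\label{window}
\|u_l^\pm\|\ge\|u_{l_0}^\pm\|-o(S),\qquad u^\pm_{l+i+q}=w^{\pm1}Lu^\pm_{l+i}+o(S)\quad\text{for each fixed }i\ge0 .
\end{equation}

\medskip\noindent\emph{Step 2: a flux identity.}
Identify the part of $\F$ of order at least $l$ with $\F\otimes\mathcal H$, where $\mathcal H=L^2(\R_+^l)$ carries the last $l$ variables. In Steps 2 and 3, the operators $X,L,R,\Gamma,M$ act on the first factor, and orders of vectors in $\F\otimes\mathcal H$ refer to that factor. Call a sequence $y\in\F\otimes\mathcal H$ \emph{admissible}, with \emph{amplitudes} $\xi^\pm\in\F_{<q}\otimes\mathcal H$ of norm $O(S)$, if:
\begin{itemize}
\item $(z-X)y\in\F_{<q}\otimes\mathcal H$;
\item for each fixed $k\ge0$, the part of $y$ with order in $[kq,(k+1)q)$ is $L^k(w^k\xi^++w^{-k}\xi^-)+o(S)$.
\end{itemize}
Let $v$ be the part of $u$ of total order at least $l$. By \eqref{local} and \eqref{window}, $v$ is admissible with amplitudes $\xi^\pm=\sum_{i<q}u^\pm_{l+i}$.

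If $y$ is admissible, then $R^*(z-X)y=0$, so $(z-X)R^*y=\Gamma y\in\F_{<q}\otimes\mathcal H$. Moreover $R^*L^{k+1}=L^kM$ on $\F_{<q}$. Hence $R^*y$ is admissible, with amplitudes $w^{\pm1}M\xi^\pm$.

Next, $\eta\|R^*y\|^2=\Im\langle(z-X)R^*y,R^*y\rangle=\Im\langle\Gamma y,R^*y\rangle$. Insert Lemma \ref{struct}(b). The rank one term contributes $m$ times the squared norm of the order zero part of $R^*y$, which is real. Therefore
\begin{align}
\eta\|R^*y\|^2&=\Im\big\langle M(\xi^++\xi^-),\,M(w\xi^++\bar w\xi^-)\big\rangle+o(S^2)\notag\\
&=|\Im w|\,\big(\|M\xi^+\|^2-\|M\xi^-\|^2\big)+o(S^2).\label{flux}
\end{align}

\medskip\noindent\emph{Step 3: conclusion.}
Let $\xi^\pm$ be the amplitudes of $v$, and fix an integer $k\ge1$. The vector $y=(R^*-w)(R^*)^kv$ is admissible, with amplitudes
\[
w^{k+1}(M-1)M^k\xi^+\qquad\text{and}\qquad w^{-k}(\bar wM-w)M^k\xi^- .
\]
By Lemma \ref{struct}(c), the first has norm at most $CS/k+o(S)$, with $C$ independent of $k$. The order zero part of the second is $w^{-k}(\bar w-w)u_l^-$, and $M$ leaves this part unchanged. Since the left side of \eqref{flux} is non-negative,
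\[
|w-\bar w|\,\limsup_n\|u_l^-\|/S\le C/k .
\]
As $k$ is arbitrary, $\|u_l^-\|=o(S)$, and so $\|u_{l_0}^-\|=o(S)$ by \eqref{window}. The sequence $l_0$ was arbitrary, so
\begin{equation}\label{outgoing}
\max_{i\ge0}\|u_i^-\|=o(S).
\end{equation}

Now choose $l_0$ with $\|u_{l_0}\|=S$, and apply \eqref{flux} to the corresponding $v$. By \eqref{window} and \eqref{outgoing}, $\|M\xi^+\|\ge\|u_l^+\|\ge S-o(S)$ and $\|M\xi^-\|=o(S)$. Hence
\[
(|\Im w|-o(1))S^2\le\eta\|u\|^2=-\Im G_\mu(z)\le\|u_0\|\le S ,
\]
and $S=O(1)$. Then \eqref{outgoing} with $i=0$ says that $\langle u,h\rangle=wG_\mu(z)+o(1)$. Finally,
\[
1=\langle(z-X)u,\Omega\rangle=zG_\mu(z)-\langle u,f\rangle=(x-w)G_\mu(z)+o(1),
\]
which proves the claim and the theorem.\qed

\subsection{Proof of Corollary \ref{cor}}
(1) Assume $\Delta(F_n)\to0$. Weak convergence follows from Theorem \ref{rate}. Since $|\varphi(F_n^3)|^2\le\lambda\varphi(F_n^4)$, the fourth moments are bounded, so the third moments converge to that of $Z(\lambda)$. Then so do the fourth moments, which gives uniform integrability. The converse is immediate.

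(2) If $q$ is even, $f^{[q]}$ is within Hilbert--Schmidt distance $\LL(f)^{1/2}$ of a projection of finite rank. So $\LL(f_n)\to0$ forces $\lambda$ to be an integer. For existence, let all the sets below be disjoint intervals, with $|B_l|=|B_{il}|=1$ and $|A_l|=\lambda/n$. Take
\[
f_n=\sum_{l=1}^n\one_{B_l}^{\otimes r}\otimes\one_{A_l}\otimes\one_{B_l}^{\otimes r}\quad(q=2r+1),\qquad
f_n=\frac1n\sum_{i=1}^\lambda\Big(\sum_{l=1}^n\one_{B_{il}}^{\otimes r}\Big)^{\otimes2}\quad(q=2r).
\]
The middle cut is a projection of trace $\lambda$. The other cuts with $0<j<2q$ have operator norm at most $\sqrt{\lambda/n}$. By Lemma \ref{four}, $\Delta(I_q(f_n))\le2q\lambda^2/n$.\qed

\subsection{Proof of the optimality claims}\label{examples}
Let $N(A)=\hat N(A)+|A|\ge0$. In the first two examples $q=1$, so that $\Delta=\int f^2(f-1)^2$.

\medskip\noindent\emph{Rare jumps.}
Let $f=\one_A+a\one_B$, with $A,B$ disjoint, $a>1$, $|B|=t<1$ and $|A|=\lambda-a^2t$. Then $\Delta=a^2(a-1)^2t$ and $\LL(f)=(a-1)^2t$. We have $F=I_1(f)\ge aN(B)-at-\lambda$, and the law of $N(B)$ gives mass $t$ to $[(1-\sqrt t)^2,\infty)$.

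Fix $a=\lambda+2\sqrt\lambda+3$ and let $t\to0$. The law of $F$ eventually gives mass at least $t$ to $[2+2\sqrt\lambda,\infty)$, so $W_2(F,Z(\lambda))\ge\sqrt t$. Thus no exponent larger than $1/2$ is possible in the bound on $W_2$. Enlarging $A$ to a set of measure $\lambda$ and using $\|\hat N(B)\|_1\le2|B|$, we also get $W_1(F,Z(\lambda))\le2(a+a^2)t$. So the exponent $1$ in Theorem \ref{two} is optimal.

Now let $a\to\infty$. For $t=a^{-5}$, we have $\Delta\to0$ while $\varphi(F^6)\ge a^6t\to\infty$. For $t=a^{-3}$, we have $\LL(f)\to0$ while $\Delta\to\infty$. This proves Remark \ref{sharp}(a).

\medskip\noindent\emph{Moving the atom.}
Let $\lambda<1$ and $f=(1+t)\one_A$ with $|A|=\lambda/(1+t)^2$, and let $t\downarrow0$. Then $\Delta=\lambda t^2$ and $\LL(f)=|A|t^2$. The law of $F$ has an atom of mass $1-|A|$ at $-\lambda/(1+t)$, whereas $Z(\lambda)$ has an isolated atom of mass $1-\lambda$ at $-\lambda$. Any coupling must move a mass $\lambda-|A|\sim2\lambda t$ over a distance bounded away from zero. Hence $W_1\ge ct$ and $W_2\ge c\sqrt t$ for some $c>0$. The total variation distance is at least $1-\lambda$. This completes the proofs of Theorem \ref{rate} and Remark \ref{sharp}(b).

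\medskip\noindent\emph{Unbounded order.}
For odd $q$, let $h$ be the kernel from the proof of Corollary \ref{cor}(2) with $n=q^2$. Let $B$ be a further disjoint unit interval, let $\theta=q^{-1/5}$, and put $f=\sqrt{1-\theta^2}\,h+\theta\sqrt\lambda\,\one_B^{\otimes q}$. As $q\to\infty$, $I_q(f)$ converges weakly to $Z(\lambda)$ by Theorem \ref{rate}, because $\|f-h\|\to0$. Yet $\LL(f)\ge(2q-2)\lambda^2\theta^4\to\infty$. This proves Remark \ref{sharp}(c).\qed

\section{Auxiliary lemmas}\label{aux}

The first lemma is an analogue of a result of Ricard and Xu \cite{RX} on words of fixed length in reduced free products. The idea of comparing blocks on the Fock space comes from that setting.

\begin{lemma}\label{proj}
If $X\in\mathscr A$ and $P_qX=I_q(x_q)$, then $\tn{x_q}\le3\|X\|_\infty$. Moreover, $P_q$ has norm at most $6q+3$ on $L^p(\mathscr A,\varphi)$ for all $1\le p\le\infty$.
\end{lemma}

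\begin{proof}
Write $X=\sum_kI_k(x_k)$, and let $X_{b,a}$ be the block of $X$ from order $a$ to order $b$. For a step kernel $\xi$ of order $a$, formula \eqref{prod} gives
\[
X_{b,a}\,\xi=\sum_{j=2(a-b)_+}^{2a}x_{b-a+j}\diamond_j\xi .
\]
If $a,b\ge1$, the terms with $j\le2a-2$ leave the last variable of $\xi$ untouched, and they add up to $(X_{b-1,a-1}\otimes1)\xi$. Taking $a=r$ and $b=q-r+1$, with $1\le r\le q$, we find
\[
x_q^{[2r-1]}=X_{b,a}-X_{b-1,a-1}\otimes1-x_{q+1}^{[2r]} .
\]
An even cut of any $x_k$ has operator norm at most $\|x_k\|\le\|X\|_\infty$. This proves the first assertion, and \eqref{haag} gives the second for $p=\infty$. The case $p=1$ follows by duality, since $\varphi(X\,P_qY)=\varphi((P_qX)\,Y)$. The other cases follow by interpolation.
\end{proof}

The identity in the next lemma is the computation behind \cite[Lemma 4.3]{B}, written in terms of cuts.

\begin{lemma}\label{four}
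Let $h$ be mirror symmetric of order $q$ with $\tn h<\infty$, and let $H=I_q(h)$. Then
\[
\Delta(H)=\big\|(h^{[q]})^2-h^{[q]}\big\|_2^2+\sum_{0<j<2q,\ j\ne q}\|h^{[j]}\|_4^4 .
\]
In particular $\LL(h)\le4\Delta(H)$. If $\|h^{[j]}\|_\infty\le2$ for $0<j<2q$, then $\Delta(H)\le9\LL(h)$.
\end{lemma}

\begin{proof}
We have $\Delta(H)=\|H^2-H\|_2^2-2\|h\|^4$. In \eqref{prod}, the terms $h\diamond_jh$ have distinct orders $2q-j$, and $h\diamond_jh$ is the kernel of $h^{[j]}(h^{[j]})^*$. The terms $j=0$ and $j=2q$ each contribute $\|h\|^4$. This gives the identity. For the inequalities, note that $|s(1-s)|=\dist(s,\{0,1\})\max(|s|,|1-s|)$. The last factor is always at least $1/2$, and it is at most $3$ when $|s|\le2$.
\end{proof}

\begin{lemma}\label{trunc}
Let $f\in L^2(\R_+^q)$ be mirror symmetric.
\begin{enumerate}
\item[(a)] For every mirror symmetric $h\in L^2(\R_+^q)$, $|\LL(f)^{1/2}-\LL(h)^{1/2}|\le2\sqrt{2q}\,\|f-h\|$.
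\item[(b)] There is a mirror symmetric $h$ with $\|f-h\|^2\le2q\LL(f)$ and $\|h^{[j]}\|_\infty\le1$ for $0<j<2q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be Lipschitz with $\phi(0)=0$. Expanding in eigenbases shows that
\[
\|\phi(A)-\phi(B)\|_2\le\operatorname{Lip}(\phi)\|A-B\|_2
\]
for self-adjoint Hilbert--Schmidt operators. Applying this to the odd extension of $\phi|_{\R_+}$ and to $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$, we see that $A=U|A|\mapsto U\phi(|A|)$ has the same Lipschitz bound on all Hilbert--Schmidt operators. Both statements pass to direct integrals. Point (a) follows by taking $\phi(s)=\dist(s,\{0,1\})$ for the middle cut and $\phi(s)=\min(s,s^2)$ for the others.

For (b), let $\pi_j$ be the map on kernels that replaces each singular value $s$ of the $j$th cut by $\min(s,1)$. It is $1$-Lipschitz on $L^2(\R_+^q)$, and
\[
\sum_{0<j<2q}\|\pi_jf-f\|^2=\sum_{0<j<2q}\big\|(|f^{[j]}|-1)_+\big\|_2^2\le\LL(f).
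\]
For any kernel $\zeta$, the kernel $\pi_j\zeta$ is obtained by applying a contraction, depending on $\zeta$, to the first $q-\lfloor j/2\rfloor$ variables of $\zeta$. If $i<j$, these variables are among the first $q-\lceil i/2\rceil$, which form the output $x$ of the $i$th cut. So $\pi_j$ does not increase the operator norm of the $i$th cut when $i<j$.

Consequently $h_0=\pi_{2q-1}\cdots\pi_1f$ satisfies $\|h_0^{[j]}\|_\infty\le1$ for $0<j<2q$. By the Lipschitz property,
\[
\|h_0-f\|\le\sum_{0<j<2q}\|\pi_jf-f\|\le\sqrt{2q\LL(f)} .
\]
The kernel $h=(h_0+h_0^*)/2$ has the same two properties.
\end{proof}

\begin{lemma}\label{struct}
Fix $q$ and $\lambda$. Let $f=f(n)$ and $h=h(n)$ be mirror symmetric kernels of order $q$ and norm one, with $f$ a step kernel. Assume that $\|f-h\|\to0$, $\|I_q(h)\|_\infty=O(1)$ and $\Delta(\sqrt\lambda\,I_q(h))\to0$. Put $X=I_q(f)$, $L\xi=h\otimes\xi$ and $R\xi=\xi\otimes h$. Let $\Pi$ be the projection onto $\F_{<q}$, and set
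\[
\Gamma=R^*X-XR^*,\qquad M=R^*L\,\Pi .
\]
\begin{enumerate}
\item[(a)] $Xh=h\otimes h+mh+\Omega+g$, where $g$ has components of order at most $2q$ and $\|g\|\to0$.
\item[(b)] $\Gamma$ takes values in $\F_{<q}$ and vanishes on orders at least $2q$. Moreover, $\|\Gamma-M-m\langle\,\cdot\,,h\rangle\Omega\|\to0$.
\item[(c)] $M$ is a contraction that preserves orders, $M\Omega=\Omega$, and $\limsup_n\|M^k(1-M)\|\le1/k$ for every $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=h^{[q]}$. By Lemmas \ref{proj} and \ref{four}, $\tn h=O(1)$, $\|T^2-mT\|_2\to0$, and $\|h^{[j]}\|_4\to0$ for $0<j<2q$, $j\ne q$. Also $\|T\|_4=O(1)$. Point (a) follows from \eqref{prod} and the bound $\|I_q(f-h)I_q(h)\|_2\le\|f-h\|\,\|I_q(h)\|_\infty$.

For (b) we study the adjoint $\Gamma^*=XR-RX$, noting that $M^*=L^*R\,\Pi$. By \eqref{local}, $\Gamma^*$ vanishes on orders at least $q$. By (a), $\Gamma^*\Omega=Xh-f\otimes h=\Omega+mh+o(1)$. Let $\xi$ be a unit vector of order $r$, with $0<r<q$. In \eqref{prod} the terms with $j\le2r$ cancel, and
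\[
\Gamma^*\xi=\sum_{j=2r+1}^{2q}f\diamond_j(\xi\otimes h)=\sum_{j=2r+1}^{2q}(f^{[2r]}\xi)\diamond_{j-2r}h .
\]
All these terms have order less than $2q$, as does $\Gamma^*\Omega$, in which the terms of order $2q$ cancel. By \eqref{holder}, replacing $f$ by $h$ changes each term by at most $\|f-h\|\,\tn h$. After this replacement, the term $j=2q$ is $L^*R\xi=M^*\xi$.

For $j<2q$, the cut $(h^{[2r]}\xi)^{[j-2r]}$ is $h^{[j]}$ composed with the isometry $\zeta\mapsto\xi\otimes\zeta$. So \eqref{holder} bounds the $j$th term by $\|h^{[j]}\|_4\|h^{[j-2r]}\|_4$. The two indices are distinct and lie strictly between $0$ and $2q$, so at least one of them differs from $q$. The product therefore tends to zero, and (b) follows.

In (c), only the last assertion needs proof, and we check it on each order. On order $0$ we have $M=1$, and on orders at least $q$ we have $M=0$. On order $r$ with $0<r<q$, we have $M^*\xi=(h^{[2r]}\xi)\diamond_{2q-2r}h$. If $2r\ne q$, this restriction has norm at most $\|h^{[2r]}\|_\infty\le\|h^{[2r]}\|_4\to0$.

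If $2r=q$, the restriction of $M$ is $T\widetilde T$, where $\widetilde T\xi=(T(\xi^*))^*$. Here $\|T\|_\infty\le1$, and the negative part of $T$ tends to zero in norm. So, up to $o(1)$, this restriction is a product $PQ$ of two positive contractions. With $A=P^{1/2}QP^{1/2}$,
\[
(PQ)^k(1-PQ)=P^{1/2}A^{k-1}(1-A)P^{1/2}Q .
\]
Its norm is at most $\max_{0\le t\le1}t^{k-1}(1-t)\le1/k$.
\end{proof}

\end{document}
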